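\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\PL}{\mathbb P^1}
\newcommand{\co}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Hv}{\mathcal H_{\rm vec}}
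\newcommand{\iH}{{}^\imath\widetilde{\mathcal H}}
\newcommand{\Ui}{\widetilde{\mathbf U}^\imath}
\newcommand{\hP}{\widehat P}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\bn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sfb}{\mathsf b}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[$\imath$Hall algebras of curves]{$\imath$Hall algebras of curves\\ and $\imath$quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Drinfeld type presentation of the whole $\imath$Hall algebra of any smooth projective curve over a finite field. The generators come from torsion sheaves and cusp forms, and the relations, at most cubic in the latter, are written in terms of Rankin--Selberg $L$-functions. We then embed an $\imath$quantum loop algebra in the numerical $\imath$Hall algebra of a weighted projective curve of any genus and any weights. For the projective line this is the realization of the $q$-Onsager algebra due to Lu, Ruan and Wang. For weighted projective lines it proves the injectivity expected by Lu and Ruan, including all wild types.
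\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Kapranov \cite{Ka} interpreted the functional equations of Eisenstein series as current relations in the Hall algebra of a curve over $\F_q$. The vector bundle part of this algebra was identified with a shuffle algebra by Kapranov, Schiffmann and Vasserot \cite{KSV}. Defining relations were obtained by Fratila \cite{Fr} for elliptic curves, and by Negu\c t, Sala and Schiffmann \cite{NSS} for the subalgebra generated by the absolutely cuspidal eigenforms on a curve with a theta characteristic.

The $\imath$Hall algebra is a variant of the Hall algebra built from $1$-periodic complexes. Lu, Ruan and Wang \cite[Theorems A and B]{LRW} constructed an injective homomorphism from the universal $q$-Onsager algebra, in the Drinfeld type presentation of \cite{LW2}, to the $\imath$Hall algebra of $\PL$. They proposed two extensions, to weighted projective lines and to curves of higher genus.

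For weighted projective lines, Lu and Ruan \cite{LR1} constructed a homomorphism from the $\imath$quantum loop algebra of the associated star-shaped graph, and expected it to be injective for every such graph. They proved this in finite and affine types \cite{LR2}. We know of no earlier injectivity theorem in wild type, and of no earlier presentation in positive genus.

\subsection{}
Let $X$ be a smooth projective geometrically connected curve over $\F_q$. Let $f_i$ $(i\in\I)$ represent its unramified cusp eigenforms of all ranks, up to twist. Our first main result describes the whole $\imath$Hall algebra $\iH(X)$, with no further condition on $X$.

\begin{thmA}[Theorem \ref{thm:A}]
The algebra $\iH(X)$ is generated by the central group algebra of $K_0(X)$, by commuting elements $P_{m,x}$ attached to the closed points of $X$, and by currents $B_i(z)$ attached to the $f_i$. The relations \eqref{eq:R1}--\eqref{eq:R2} are defining relations.
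\end{thmA}

The product of $\iH(X)$ differs from the Hall product by contraction terms, and for cusp forms these terms can be computed in closed form. This reduces Theorem A to a presentation of the Hall algebra of all vector bundles. We obtain the latter from the theorem of \cite{NSS} on quivers, by observing that the question is local on the cuspidal spectrum. The argument covers the forms which are not absolutely cuspidal, and it produces one explicit cubic series for each pair $(i,j)$.

The idea of deforming a half quantum group by contractions is not new. It appears in the star products of Kolb and Yakimov \cite{KY}, in $\Delta$-Hall algebras \cite{CLR} and in $\imath$Hopf algebras \cite{CLPRW}.

\subsection{}
Now give weights to finitely many rational points of $X$. This defines a weighted projective curve $\X$ and a star-shaped graph. In Definition~\ref{def:loop} we attach to $\X$ an $\imath$quantum loop algebra $\Ui_{\X}$, whose relations at the central vertex involve the zeta function of $X$. In genus $0$ it is the algebra of \cite{LW2,LR1}. Let $\iH^{\rm num}(\X)$ be the quotient of $\iH(\X)$ in which the central elements $K_L$, for $L\in\Pic^0(X)$, are identified with each other. In genus $0$ nothing is identified.

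\begin{thmB}[Theorem \ref{thm:B}]
For every genus and all weights, there is an injective homomorphism
\[
\Omega:\Ui_{\X}\longrightarrow\iH^{\rm num}(\X),\qquad
B_{\star,r}\mapsto-\frac1{q-1}\sum_{L\in\Pic^r(X)}[L].
\]
In genus $0$ it is the homomorphism of Lu and Ruan, which is therefore injective for every weighted projective line.
\end{thmB}

The proof of injectivity uses no derived equivalence and no Serre type presentation. We show that a homomorphism out of $\Ui_{\X}$ is injective as soon as it is injective on the Cartan generators at the central vertex, in the precise sense of Theorem~\ref{thm:crit}. For the halves of ordinary quantum loop algebras, a related nondegeneracy theorem is due to Negu\c t \cite{Ne}.

\subsection{}
Theorem B describes the composition subalgebra of $\iH^{\rm num}(\X)$. We do not give a presentation of the whole $\imath$Hall algebra in the presence of weights, which would involve ramified cusp forms. Besides \cite{NSS}, our main external inputs are Lafforgue's Riemann hypothesis for Rankin--Selberg $L$-functions \cite{La} and the existence of the homomorphism of \cite{LR1}.

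\subsection{}
Section~\ref{sec:Hall} contains product formulas for $\imath$Hall algebras, and Section~\ref{sec:shuffle} treats shuffle relations. Theorem A is proved in Section~\ref{sec:whole}. The injectivity criterion occupies Section~\ref{sec:loop}, and Theorem B is proved in Section~\ref{sec:weighted}.

\section{$\imath$Hall algebra of a curve}\label{sec:Hall}

In this section, we fix notation and compare the $\imath$Hall product with the Hall product. All algebras are over $\C$. We put $v=\sqrt q$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$.

\subsection{Coherent sheaves}
Let $g$ be the genus of $X$, and let $N_m=|X(\F_{q^m})|$. A closed point $x$ has degree $d_x$ and supports a simple sheaf $S_x$. \emph{Whenever a pair $(m,x)$ occurs, $d$ stands for $md_x$.} The Euler form of $\coh(X)$ is
\[
\langle A,B\rangle=(1-g)\rk A\rk B+\rk A\deg B-\rk B\deg A .
\]

A weighted projective curve $\X$ is the root stack of $X$ at distinct rational points $x_1,\dots,x_{\mathbf t}$, with weights $p_k\ge1$. We take $\mathbf t\ge1$; note that the weight $1$ is allowed. We use the following standard facts (cf.\ \cite{Lin,LR1}). The category $\coh(\X)$ is hereditary and contains $\coh(X)$ as a full abelian subcategory closed under extensions. The torsion sheaves at $x_k$ are the nilpotent representations of a cyclic quiver, with simple objects $S_{k,l}$, $0\le l<p_k$. There is a line bundle $\co(\vec x_k)$ whose $p_k$-th power is $\co(x_k)$. The group $K_0(\X)/\Pic^0(X)$ has a basis formed by the classes of $\co$ and of the $S_{k,l}$ with $l\ne0$, together with the class $\delta$ of a rational point of $X$.

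\subsection{Hall algebras}
We refer to \cite{Sch} for this material. The Hall algebra $\cH$ of $X$ or $\X$ has the product
\[
[A]\cdot[B]=v^{\langle A,B\rangle}\sum_{[M]}\frac{|\Ext^1(A,B)_M|}{|\Hom(A,B)|}[M].
\]
Put $u_A=[A]/|\Aut A|$, so that $u_A\cdot u_B=v^{\langle A,B\rangle}\sum F^M_{AB}u_M$ with the usual Hall numbers. We identify $y=\sum y(A)u_A$ with the function $A\mapsto y(A)$. Vector bundles span a subalgebra $\Hv$.

The bilinear form $(u_A,u_B)=\delta_{A,B}/|\Aut A|$ is positive definite on real functions. The adjoint of the product is Green's coproduct, which takes values in a completed tensor square. We write it as
\[
\Delta(y)=\sum_{[J]}u_J\otimes{}_J\partial(y)=\sum_{[J]}\partial_J(y)\otimes u_J .
\]
By Green's theorem, $\Delta$ is multiplicative for the product
$(a\otimes b)(a'\otimes b')=v^{\langle b,a'\rangle+\langle a',b\rangle}aa'\otimes bb'$.
On $X$ this twist equals $q^{(1-g)\rk b\rk a'}$.

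The Hall algebra of torsion sheaves on $X$ is a polynomial ring in the primitive elements
\[
\hP_{m,x}=\sum_{\lambda\vdash m}\ \prod_{a=1}^{\ell(\lambda)-1}(1-q^{ad_x})\,u_{S_x^{(\lambda)}}\qquad(m\ge1),
\]
where $S_x^{(\lambda)}$ is the torsion sheaf of type $\lambda$ at $x$. These elements are orthogonal, and $(\hP_{m,x},\hP_{m,x})=m/(q^d-1)$. They are the power sums under the identification with symmetric functions which sends $u_{S_x^{\oplus k}}$ to $v^{-k(k-1)d_x}e_k$; see \cite[Chapter III]{Mac}.

\begin{lemma}\label{lem:hecke}
Let $x$ be an unweighted point and $y\in\Hv$. Then $\hP_{m,x}\cdot y-y\cdot\hP_{m,x}$ is the restriction of the function $\hP_{m,x}\cdot y$ to vector bundles.
\end{lemma}

\begin{proof}
Let $J\neq0$ be torsion. By Green's theorem, $\partial_J$ sends both products to $\hP_{m,x}(J)y$. So their difference vanishes on $A\oplus J$ for every bundle $A$. Finally, $y\cdot\hP_{m,x}$ vanishes on bundles.
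\end{proof}

\subsection{$\imath$Hall algebras}
The $\imath$Hall algebra $(\iH,*)$ is the twisted semi-derived Ringel--Hall algebra of $1$-periodic complexes \cite[\S2.4]{LRW}. It contains the group algebra of $K_0$, with basis $K_\alpha$, as a central subalgebra. It is free over this subalgebra on the classes $[M]$ of sheaves, and a complex with differential $\mathsf d$ and cohomology $H$ has class $[H]*K_{\im\mathsf d}$. We thus identify $\iH$ with $\cH\otimes\C[K_0]$ as a module, and extend the Hall product $\cdot$ linearly over $\C[K_0]$. The first formula below is a form of the multiplication formula of \cite{LW1}; see also \cite{CLR}.

\begin{lemma}
For sheaves $A,B$ on $X$ or $\X$, we have
\begin{equation}\label{eq:prod}
[A]*[B]=\sum_{s:A\to B}v^{\langle\ker s,\coker s\rangle-\langle A,B\rangle}\,[\ker s]\cdot[\coker s]\,K_{\im s}.
\end{equation}
On $X$, for $y,y'\in\cH$ of ranks $n,n'$, we have
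\begin{equation}\label{eq:contr}
y*y'=\sum_{[J]}\frac{v^{(g-1)(2n+2n'-3\rk J)\rk J}}{|\Aut J|}\ {}_J\partial(y)\cdot\partial_J(y')\,K_J .
\end{equation}
\end{lemma}

\begin{proof}
An extension of stalk complexes is a pair $(\xi,s)\in\Ext^1(A,B)\oplus\Hom(A,B)$. Its differential has image $\im s$. Its cohomology is the middle term of the image of $\xi$ under the map $\Ext^1(A,B)\to\Ext^1(\ker s,\coker s)$, which is onto by heredity. This gives \eqref{eq:prod}.

There are $F^A_{JN}F^B_{LJ}|\Aut J|$ maps $s$ with kernel $N$, image $J$ and cokernel $L$. The coefficient of $u_J\otimes u_N$ in $\Delta(u_A)$ is $v^{\langle J,N\rangle}F^A_{JN}|\Aut J||\Aut N|/|\Aut A|$. Hence \eqref{eq:prod} takes the form \eqref{eq:contr}, with $v$ raised to the power
$-\langle J,J\rangle-\langle J,N\oplus L\rangle-\langle N\oplus L,J\rangle$.
This is the stated exponent.
\end{proof}

We decompose $\iH$ according to the rank of $M$ in the basis $[M]K_\alpha$, and write $\iH_{\rm tor}$ for the rank $0$ part.

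\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item Multiplication by $\iH_{\rm tor}$ on either side preserves the rank. For $y,y'\in\Hv$, homogeneous for the rank, and $h\in\iH_{\rm tor}$, we have $h*y=h\cdot y$, and $y*y'$ equals $y\cdot y'$ plus terms of smaller rank.
\item The map $\Hv\otimes\iH_{\rm tor}\to\iH$, $y\otimes h\mapsto y*h$, is bijective.
\item $\iH_{\rm tor}(X)$ is a polynomial ring over $\C[K_0]$ in the $\hP_{m,x}$. With $K_x=K_{S_x}$, the exponentials for the two products are related by
\[
\exp_{\cdot}\Big(\sum t_{m,x}\hP_{m,x}\Big)=\exp_*\sum\Big(t_{m,x}\hP_{m,x}-\frac{m\,t_{m,x}^2}{2(q^d-1)}K_x^m\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from \eqref{eq:prod}. For a bundle $A$ and a torsion sheaf $T$, the same formula shows that $[A]*[T]$ is a nonzero multiple of $[A\oplus T]$ plus terms whose torsion part has smaller length. This proves (2). By \eqref{eq:contr}, left $*$-multiplication by $\hP_{m,x}$ acts on $\iH_{\rm tor}(X)$ as the operator
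$\hP_{m,x}+\frac m{q^d-1}K_x^m\,\partial/\partial\hP_{m,x}$,
and (3) follows.
\end{proof}

\section{Shuffle relations and normal ordering}\label{sec:shuffle}

In this section, we find defining relations for a class of shuffle algebras and introduce their $\imath$-deformations.

\subsection{Admissible kernels}
Let $\I$ be a set of colours, with integers $\ell_i\ge1$. Let $\rho_{ij}(t)\in\C[t^{\pm\ell_i}]\cap\C[t^{\pm\ell_j}]$ be nonzero, and put
\begin{equation}\label{eq:zeta}
\zeta_{ij}(t)=\rho_{ij}(t)\Big(\frac{t^{\ell_i}-q^{\ell_i}}{1-t^{\ell_i}}\Big)^{\delta_{ij}},\qquad
\gamma_{ij}(t)=\frac{\zeta_{ij}(t)}{\zeta_{ji}(t^{-1})}.
\end{equation}
We call this kernel \emph{admissible} if every root of $\rho_{ij}$ in $\C^\times$ has absolute value $v^{-1}$, and $\rho_{ji}(q^{-1}t^{-1})/\rho_{ij}(t)$ is a unit of $\C[t^{\pm1}]$. We assume this throughout. Kernels with $\ell_i>1$ also arise by folding \cite{NW}.

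Let $\cT=\bigoplus_n\cT_n$ be the free algebra on $e_{i,r}$ $(i\in\I,\ r\in\ell_i\Z)$, graded by length. Every formal variable has a colour. For $z,w$ of colours $i,j$, we write $e(z)=\sum_re_{i,r}z^r$ and $\zeta(z,w)=\zeta_{ij}(z/w)$.

Put $\Sigma_i=\C^\times/\mu_{\ell_i}$ and $\Sigma=\bigsqcup_i\Sigma_i$. We identify a regular function $\phi$ on $\Sigma_{i_1}\times\dots\times\Sigma_{i_n}$ with the constant term of $\phi\,e(z_1)\cdots e(z_n)$. Then $\cT_n$ is the space of regular functions on $\Sigma^n$ supported on finitely many components. The part $\cT_\bn$ with $n_i$ variables of colour $i$ is a finite module over the domain $\cS_\bn\subset\cT_\bn$ of symmetric functions. The shuffle map
\[
\Upsilon:\cT_\bn\to\cS_\bn,\qquad
\Upsilon(\phi)=\sum_{\sigma\in\mathfrak S_n}\sigma\Big(\phi\prod_{a<b}\zeta(z_a,z_b)\Big),
\]
is $\cS_\bn$-linear. Its kernel $\cN$ is an ideal of $\cT$, and it contains the ideal $\cQ$ generated by the coefficients of the series
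\[
\mathsf Q_{ij}=V(z,w)\big(\zeta(w,z)e(z)e(w)-\zeta(z,w)e(w)e(z)\big).
\]
Here and below, $V$ denotes the product of the $z_a^{\ell_i}-z_b^{\ell_i}$ over the pairs $a<b$ of its arguments having a common colour $i$. In terms of functions,
\begin{equation}\label{eq:Q}
\cQ_n=\sum_{a<n}\big\{\psi\,\zeta(z_{a+1},z_a)\ \big|\ \psi\in\cT_n\text{ is antisymmetric in }z_a,z_{a+1}\big\}.
\end{equation}

\begin{theorem}[{\cite[\S5]{NSS}}]\label{thm:NSS}
If $\I$ is finite, and $\ell_i=1$ and $\rho_{ii}=1$ for all $i$, then the ideal $\cN$ is generated by $\cN_2+\cN_3$.
\end{theorem}

To match conventions, order $\I$, take one arrow $i\to j$ for each root $\theta$ of $\rho_{ij}$ with $i<j$, counted with multiplicity, and invert all variables. Up to monomial factors, $\zeta$ becomes the kernel of \cite{NSS} with their parameters $(q,t_e)$ equal to $(q^{-1},\theta)$. These satisfy the assumption $|q|<|t_e|<1$ of that paper, under which the quadratic and cubic relations are shown to be complete. Monomial factors are immaterial, by the remark on units in Step 1 below.

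\subsection{Cubic relations}
Let $z_1,z_2$ have colour $i$ and let $w$ have colour $j$, where $i=j$ is allowed. Put
\[
a=\rho_{ij}(z_1/w),\qquad b=\rho_{ij}(q^{-1}z_2/w),\qquad c=z_2^{\ell_i}-q^{\ell_i}z_1^{\ell_i}.
\]
These divide the numerators of $\zeta(z_1,w)$, $\zeta(w,z_2)$ and $\zeta(z_2,z_1)$ respectively, and $c$ divides $b-a$. A \emph{wheel} is a point of $\Sigma_i^2\times\Sigma_j$ at which $a=c=0$. At a wheel we have $|z_2|=v|w|=q|z_1|$.

Consider a linear combination of the six products of $e(z_1),e(z_2),e(w)$, with regular functions as multipliers. We call it a \emph{Serre series} for $(i,j)$ if its coefficients lie in $\cN$ and the multiplier of $e(w)e(z_1)e(z_2)$ vanishes at no wheel.

Write $\{y_1,y_2,y_3\}=\zeta(y_2,y_1)\zeta(y_3,y_1)\zeta(y_3,y_2)\,e(y_1)e(y_2)e(y_3)$. Then
\begin{equation}\label{eq:S}
\mathsf S_{ij}=\frac{V(z_1,z_2,w)}{abc}\Big((b-a)\{z_2,w,z_1\}+a\{z_1,z_2,w\}-b\{w,z_1,z_2\}\Big)
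\end{equation}
is a Serre series. Indeed, the multipliers are regular by the divisibilities above. Under $\Upsilon$ each brace contributes the same product of six factors $\zeta$, and $(b-a)+a-b=0$. The last multiplier is nonzero at a wheel, by comparison of absolute values.

Draw an arrow $s\to s'$ between points of $\Sigma$ when $\zeta(s,s')=0$. Then $|s|/|s'|\in\{v^2,v^{-1}\}$. So there are no oriented cycles of length at most $2$, and those of length $3$ are the wheels $z_1\to w\to z_2\to z_1$. A maximal ideal of $\cS_\bn$ is a multiset $\mathbf s$ of points of $\Sigma$.

\begin{proposition}\label{prop:shuffle}
\begin{enumerate}
\item The module $\cN_\bn/\cQ_\bn$ is supported on the multisets which contain an oriented cycle. In particular it is a torsion module.
\item The ideal $\cN$ is generated by $\cQ$ and the coefficients of any one Serre series for each pair $(i,j)$ admitting a wheel.
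\end{enumerate}
\end{proposition}

\begin{proof}
All the modules involved are finite over $\cS_\bn$, so we may complete at a multiset $\mathbf s$. The completion of $\cT_\bn$ is the direct sum, over the orderings of $\mathbf s$, of the completed local rings of $\Sigma^n$.

\emph{Step 1: $\cN$ is generated by $\cN_2+\cN_3$.}
The claim is that $\ker\Upsilon$ is the sum of the kernels of the operators obtained by applying $\Upsilon$ in two or three consecutive positions. These operators are $\cS_\bn$-linear, so their kernels commute with completion.

The claim is unchanged when $\zeta$ is multiplied by a unit $u(z,w)$. Indeed, multiplication by $\prod_{a<b}u(z_a,z_b)$ matches all the kernels, because the product of the factors not internal to a block of consecutive positions is symmetric in that block.

Let $\I'$ be the finite set of $q^\Z$-orbits in $\Sigma$ which meet $\mathbf s$. Lift each $O\in\I'$ to a $q^\Z$-orbit in $\C^\times$. Put $\ell_O=1$ and $\rho'_{OO}=1$, and put $\rho'_{OO'}=\rho_{ij}$ for distinct orbits $O\subset\Sigma_i$ and $O'\subset\Sigma_j$. This kernel is admissible. The \'etale maps $\C^\times\to\Sigma_i$ identify the completions at $\mathbf s$ and at its lift. Under this identification $\zeta'/\zeta$ is a unit: the function $\rho_{ii}$ has no root in $q^\Z$, and the second factor of $\zeta_{ii}$ in \eqref{eq:zeta} has no zero or pole at points of different orbits. Theorem~\ref{thm:NSS} now gives the claim.

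\emph{Step 2: multisets without oriented cycles.}
Order the distinct points of $\mathbf s$ so that $s\to s'$ implies $s>s'$. At an ordering with $s_a>s_{a+1}$, the function $\zeta(z_{a+1},z_a)$ is a unit. So \eqref{eq:Q} allows us to exchange these two positions. Modulo $\cQ$, every element is therefore represented by some $\phi$ supported at the increasing ordering.

At this ordering, $\prod_{a<b}\zeta(z_a,z_b)=u/\varpi$, where $u$ is a unit and $\varpi$ is the Vandermonde product over the pairs of equal points. Suppose $\Upsilon(\phi)=0$. Then $\phi u$ is killed by the antisymmetrizer of the stabilizer $W$ of the ordering. Hence $\phi u=\sum_a\psi_a$, where $(a,a+1)$ runs over the simple transpositions in $W$ and $\psi_a$ is symmetric in $z_a,z_{a+1}$. The function $\psi_a/(u\,\zeta(z_{a+1},z_a))$ is regular and antisymmetric in $z_a,z_{a+1}$. So $\phi$ lies in the completion of $\cQ$, and (1) is proved.

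\emph{Step 3: wheels.}
By Steps 1 and 2, it remains to prove (2) at a wheel. Its three points are distinct, so the completion of $\cT_\bn$ is free over a power series ring in three variables, with the six orderings as a basis. Modulo $\cQ$, the orderings $[z_1wz_2]$, $[wz_2z_1]$, $[z_2z_1w]$ are nonunit multiples of $[wz_1z_2]$, $[z_2wz_1]$, $[z_1z_2w]$ respectively. A Serre series therefore eliminates $[wz_1z_2]$.

The images of $[z_2wz_1]$ and $[z_1z_2w]$ under $\Upsilon$ are $c$ and $a$, up to units. These are coprime, so the kernel of $\Upsilon$ on the span of these two orderings is generated by
\[
\frac{\zeta(z_1,w)}{\zeta(w,z_1)}[z_2wz_1]-\frac{\zeta(z_2,z_1)}{\zeta(z_1,z_2)}[z_1z_2w].
\]
Both terms are congruent to $[z_2z_1w]$ modulo $\cQ$. This proves (2).
\end{proof}

\subsection{Normal ordering}
Assume that each $\gamma_{ij}(t)$ is regular and nonzero at $t=0$, and expand it there. Let $U$ be an algebra generated by the image of a commutative algebra $R$ and by the coefficients of currents $B_i(z)=\sum_{r\in\ell_i\Z}B_{i,r}z^r$. Suppose we are given series $\Theta_i(z)\in R[[z]]$, and series $D_{ij}(t)\in R[[t^{\pm1}]]$ which are central in $U$.

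For variables $z_a$ of colours $i_a$, abbreviate $B_a=B_{i_a}(z_a)$, $\Theta_a=\Theta_{i_a}(z_a)$ and $D_{ab}=D_{i_ai_b}(z_az_b)$. Define
\begin{align}
\no{B_1B_2}&=B_1B_2-D_{12}\Theta_2,\label{eq:no2}\\
\no{B_1B_2B_3}&=B_1B_2B_3-D_{12}\Theta_2B_3-D_{23}B_1\Theta_3-D_{13}\,\gamma_{i_3i_2}(z_3/z_2)^{-1}\,\Theta_3B_2.\label{eq:no3}
\end{align}
Every coefficient of these series is a finite sum. We write $\no{\mathsf Q_{ij}}$ and $\no{\mathsf S_{ij}}$ for the result of replacing each product of $e$'s by the normally ordered product of $B$'s. Let $\sfb:\cT\to U$ be the homomorphism $e_{i,r}\mapsto B_{i,r}$. Fix a complement $\cT'=\bigoplus_\bn\cT'_\bn$ to $\cN$ in $\cT$.

\begin{lemma}\label{lem:span}
Suppose that $R\,\sfb(\cT_1)=\sfb(\cT_1)R$ and that all $\no{\mathsf Q_{ij}}$ vanish. Suppose also that one normally ordered Serre series vanishes for each pair admitting a wheel. Then $U=\sfb(\cT')R=R\,\sfb(\cT')$.
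\end{lemma}

\begin{proof}
By Proposition~\ref{prop:shuffle}(2) and \eqref{eq:no2}--\eqref{eq:no3}, we have $\sfb(\cN_n)\subset\sfb(\cT_{n-2})R$. The claim follows by induction on the length.
\end{proof}

\section{A Drinfeld type presentation of the whole $\imath$Hall algebra}\label{sec:whole}

In this section, we work on the unweighted curve $X$ and prove Theorem A.

\subsection{Cusp forms}
A function $f$ on the bundles of rank $n\ge1$ is \emph{cuspidal} if $(f,u_A\cdot u_B)=0$ for all nonzero bundles $A,B$. Fix a line bundle $L_1$ of degree $1$. By a \emph{cusp eigenform} we mean a nonzero cuspidal function, invariant under $\otimes L_1$, such that
\[
\sum_{A'\supset A,\ A'/A\cong S_x^{\oplus k}}f(A')=v^{k(n-k)d_x}e_k(\alpha_x)f(A)\qquad(1\le k\le n)
\]
for all $x$ and suitable multisets $\alpha_x$ of $n$ nonzero numbers.

Let $f_i$ $(i\in\I)$ represent the cusp eigenforms up to scalars and up to the twists $f\mapsto\eta^{\deg}f$, $\eta^n=1$. In this section $n_i$ denotes the rank of $f_i$. Let $\ell_i$ be the number of twists which fix the line $\C f_i$. Define $\omega_i$ by $f_i(A\otimes L)=\omega_i(L)f_i(A)$. For $m\in\Z$, let $\lambda_{i,x}(m)$ be the $m$-th power sum of the parameters $\alpha_x$ of $f_i$; it vanishes unless $\ell_i\mid md_x$. Put
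\[
E_i(z)=\sum_rE_{i,r}z^r=\sum_{[A]}f_i(A)z^{\deg A}u_A,\qquad
L_{ij}(t)=\exp\sum_{x,\,m\ge1}\frac{\lambda_{i,x}(m)\lambda_{j,x}(-m)}m\,t^d .
\]
We use two known facts.
\begin{enumerate}
\item[(C1)] Each $E_{i,r}$ is a finite sum, and it is zero unless $\ell_i\mid r$. The $E_{i,r}$ with $\ell_i\mid r$ form a basis of the finitely supported cuspidal functions, and they generate $\Hv$.
\item[(C2)] The series $L_{ij}(t)\big((1-t^{\ell_i})(1-q^{\ell_i}t^{\ell_i})\big)^{\delta_{ij}}$ is a polynomial whose roots have absolute value $v^{-1}$. With $\epsilon_i$ the value of $\omega_i$ on the canonical bundle,
\[
L_{ij}(t)=\epsilon_i^{n_j}\epsilon_j^{-n_i}(vt)^{(2g-2)n_in_j}L_{ji}(q^{-1}t^{-1}).
\]
\end{enumerate}
Fact (C1) combines Harder's finiteness theorem with multiplicity one; see \cite[\S2]{Ka} and \cite[\S3]{KSV}. (Multiplicity one places the degrees in one coset of $\ell_i\Z$. The coset is trivial because the first Whittaker coefficient, which is nonzero, only involves bundles of degree $n_i(n_i-1)(g-1)$.) For (C2), see \cite[Th\'eor\`eme VI.10 and Appendice B]{La}.

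By (C2), the Laurent polynomials
\[
\rho_{ij}(t)=\epsilon_i^{-n_j}t^{(1-g)n_in_j}L_{ij}(t)\big((1-t^{\ell_i})(t^{-\ell_i}-q^{\ell_i})\big)^{\delta_{ij}}
\]
define an admissible kernel, for which
\begin{equation}\label{eq:gamma}
\gamma_{ij}(t)=q^{(1-g)n_in_j}L_{ij}(t)/L_{ij}(q^{-1}t).
\end{equation}

\subsection{The isomorphism}
Let $R$ be the polynomial ring over $\C[K_0(X)]$ in variables $P_{m,x}$. Put $D_{ij}=0$ if $n_i\ne n_j$, and otherwise
\[
D_{ij}(t)=v^{(g-1)n_i^2}\sum_{[A]}\frac{f_i(A)f_j(A)}{|\Aut A|}K_At^{\deg A}.
\]
Put also
\begin{equation}\label{eq:Theta}
\Theta_i(z)=\exp\sum_{x,\,m\ge1}\Big(\frac{v^d-v^{-d}}m\lambda_{i,x}(m)P_{m,x}z^d-\frac{1-q^{-d}}{2m}\lambda_{i,x}(m)^2K_x^mz^{2d}\Big).
\end{equation}

\begin{definition}
Let $\mathbf D_X$ be the algebra generated by $R$ and $B_{i,r}$ $(i\in\I,\ r\in\ell_i\Z)$, in which the $K_\alpha$ are central and, for all $i,j,m,x$,
\begin{gather}
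[P_{m,x},B_i(z)]=v^{-d}\big(\lambda_{i,x}(-m)z^{-d}-\lambda_{i,x}(m)K_x^mz^d\big)B_i(z),\label{eq:R1}\\
\no{\mathsf Q_{ij}}=0,\qquad \no{\mathsf S_{ij}}=0\quad\text{(the latter only if $L_{ij}$ has a zero in $\C^\times$)}.\label{eq:R2}
\end{gather}
\end{definition}

\begin{theorem}\label{thm:A}
There is an algebra isomorphism $\mathbf D_X\to\iH(X)$ which sends
\[
K_\alpha\mapsto K_\alpha,\qquad P_{m,x}\mapsto\hP_{m,x},\qquad B_{i,r}\mapsto E_{i,r}.
\]
\end{theorem}

The proof occupies the next two subsections. By Lemma~\ref{lem:rank}(3), $R$ maps isomorphically onto $\iH_{\rm tor}(X)$, and $\Theta_i(z)$ maps to the group-like series
\[
\hT_i(z)=\exp_{\cdot}\sum_{x,m}\frac{v^d-v^{-d}}m\lambda_{i,x}(m)\hP_{m,x}z^d .
\]

\subsection{Relations in the Hall algebra}
The next two lemmas are due to Kapranov \cite{Ka} and to Kapranov, Schiffmann and Vasserot \cite{KSV}. We include proofs in order to fix the normalizations.

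\begin{lemma}
We have
\begin{align}
\Delta E_i(z)&=E_i(z)\otimes1+\hT_i(z)\otimes E_i(z),\label{eq:cop}\\
\hP_{m,x}\cdot E_i(z)-E_i(z)\cdot\hP_{m,x}&=v^{-d}\lambda_{i,x}(-m)z^{-d}E_i(z),\label{eq:PE}\\
\hT_i(z)\cdot E_j(w)&=q^{(g-1)n_in_j}\gamma_{ij}(z/w)\,E_j(w)\cdot\hT_i(z).\label{eq:TE}
\end{align}
\end{lemma}

\begin{proof}
Let $T$ be torsion. Summing $f_i$ over the bundles $A'\supset A$ with $A'/A\cong T$ gives $\chi(u_T)f_i(A)$. Here $\chi$ is the character which evaluates the symmetric functions attached to $x$ at $v^{(n_i-1)d_x}\alpha_x$. Summing over $A'\subset A$ instead replaces $\alpha_x$ by $\alpha_x^{-1}$. Since $\langle T,A\rangle=-n_i\deg T$, Lemma~\ref{lem:hecke} gives \eqref{eq:PE}. Exponentiating and using \eqref{eq:gamma} gives \eqref{eq:TE}.

By cuspidality, the only terms of $\Delta E_i(z)$ besides $E_i(z)\otimes1$ have a torsion first factor. They add up to $\sum_T(v^{-n_i}z)^{\deg T}\chi(u_T)[T]\otimes E_i(z)$. Under the bilinear form, the first factor represents the character $\hP_{m,x}\mapsto v^{-d}\lambda_{i,x}(m)z^d$, and so does $\hT_i(z)$. This proves \eqref{eq:cop}.
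\end{proof}

\begin{lemma}\label{lem:KSV}
The assignment $e_{i,r}\mapsto E_{i,r}$ induces an isomorphism $\cT/\cN\cong\Hv$.
\end{lemma}

\begin{proof}
By (C1) the map $\cT\to\Hv$ is onto. An element of $\Hv$ is zero if and only if all its iterated coproducts are orthogonal to all tensor products of cuspidal functions.

Apply the $k$-fold coproduct to $E_{i_1}(z_1)\cdots E_{i_n}(z_n)$ using \eqref{eq:cop}, and project each tensor factor orthogonally onto the cuspidal functions. Only the terms with one $E$ in each factor survive, so $k=n$. Move the $\hT$'s to the right by \eqref{eq:TE}; there they may be replaced by $1$. Taking Green's twist into account, we obtain a sum over permutations, with a factor $\gamma_{i_ai_b}(z_a/z_b)$ for each pair $a<b$ whose order is reversed.

Relabel the variables by their tensor position. Then $\phi\in\cT_n$ is sent to the constant term of
\[
\frac{\Upsilon(\phi)}{\prod_{a<b}\zeta(z_a,z_b)}\,E(z_1)\otimes\dots\otimes E(z_n),
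\]
summed over all colourings and expanded in the $z_b/z_a$ with $a<b$. By (C1), this vanishes exactly when $\Upsilon(\phi)=0$.
\end{proof}

\subsection{Relations \eqref{eq:R1} and \eqref{eq:R2}}

\begin{proposition}\label{prop:wick}
In $\iH(X)$, the normally ordered products \eqref{eq:no2}--\eqref{eq:no3} of the currents $E_i(z)$ are equal to their Hall products.
\end{proposition}

\begin{proof}
Write $E_a=E_{i_a}(z_a)$, $\hT_a=\hT_{i_a}(z_a)$ and $m_a=n_{i_a}$. Apply \eqref{eq:contr} with $y=E_1$ and $y'\in\Hv$. Only bundles $J$ contribute. For a bundle $J\ne0$, \eqref{eq:cop} gives ${}_J\partial(E_1)=f_{i_1}(J)z_1^{\deg J}$, which forces $\rk J=m_1$. Taking $y'=E_2$, we find
\[
E_1*E_2=E_1\cdot E_2+D_{12}\hT_2 .
\]
Next take $y'=E_2\cdot E_3$. Its coproduct is
\[
E_2\cdot E_3\otimes1+E_2\cdot\hT_3\otimes E_3+q^{(1-g)m_2m_3}\,\hT_2\cdot E_3\otimes E_2+\hT_2\cdot\hT_3\otimes E_2\cdot E_3 .
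\]
The last term contributes nothing, because $f_{i_1}$ is cuspidal and $K_J$ is constant on the support of any $u_A\cdot u_B$. In the second term $\rk J=m_3$, and in the third $\rk J=m_2$. Hence
\[
E_1*(E_2\cdot E_3)=E_1\cdot E_2\cdot E_3+q^{(g-1)m_2m_3}D_{13}\,E_2\cdot\hT_3+D_{12}\,\hT_2\cdot E_3 .
\]
By \eqref{eq:TE} and Lemma~\ref{lem:rank}(1), the last two terms equal $D_{13}\gamma_{i_3i_2}(z_3/z_2)^{-1}\hT_3*E_2$ and $D_{12}\hT_2*E_3$. It remains to substitute $E_2\cdot E_3=E_2*E_3-D_{23}\hT_3$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:contr} and \eqref{eq:cop},
\[
E_i(z)*\hP_{m,x}=E_i(z)\cdot\hP_{m,x}+\big(\hT_i(z),\hP_{m,x}\big)K_x^mE_i(z),
\]
and $(\hT_i(z),\hP_{m,x})=v^{-d}\lambda_{i,x}(m)z^d$. Together with \eqref{eq:PE}, this gives \eqref{eq:R1}. Relations \eqref{eq:R2} follow from Proposition~\ref{prop:wick} and Lemma~\ref{lem:KSV}. So the homomorphism exists.

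The map $\cT'\otimes R\to\mathbf D_X$, $\phi\otimes h\mapsto\sfb(\phi)h$, is onto by Lemma~\ref{lem:span}. Its composite with $\mathbf D_X\to\iH(X)$ differs only by terms of smaller rank from the bijection
$\cT'\otimes R\cong\Hv\otimes\iH_{\rm tor}(X)\cong\iH(X)$
of Lemmas~\ref{lem:KSV} and \ref{lem:rank}. The composite is therefore bijective, and the theorem follows.
\end{proof}

\begin{example}
For $X=\PL$ the set $\I$ has one element, and there is no cubic relation. Fix a rational point $x_0$. The elements $P_{m,x}-P_{d,x_0}$ with $x\ne x_0$ are central. So $\iH(\PL)$ is a polynomial ring in these elements over the universal $q$-Onsager algebra; see Remark~\ref{rem:LW}.

For an elliptic curve, (C2) gives $L_{ij}=1$ when $i\neq j$. The only defining relation between two distinct currents is then
$[B_i(z),B_j(w)]=D_{ij}(zw)\big(\Theta_j(w)-\Theta_i(z)\big)$.
\end{example}

\section{$\imath$Quantum loop algebras and an injectivity criterion}\label{sec:loop}

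In this section, we define the $\imath$quantum loop algebra of $\X$ and study its ideals. The symbols $\I$, $R$, $\rho$, $D$ and $\Theta$ take new values.

\subsection{The algebra $\Ui_\X$}
The star-shaped graph of $\X$ has branches
\[
\star\to[k,1]\to\dots\to[k,p_k-1]\qquad(1\le k\le\mathbf t).
\]
Let $\I$ be its vertex set, and let all $\ell_i=1$. Let $P_X(t)$ be the numerator of the zeta function of $X$. Put
\[
\rho_{\star\star}(t)=t^{-g}P_X(t),\qquad
\rho_{ij}(t)=vt-1\ \text{ and }\ \rho_{ji}(t)=t^{-1}-v\quad\text{for }i\to j,
\]
and let all other $\rho_{ij}$ be $1$. This kernel is admissible. For adjacent $i,j$ we have $\gamma_{ij}(t)=\gamma(t):=(1-vt)/(v-t)$.

Write $\gamma_{ij}(t)=\gamma_{ij}(0)\exp\big((v-v^{-1})\sum_{m\ge1}c_{ij}(m)t^m\big)$. Then
\[
c_{\star\star}(m)=\frac{[m]}mv^{-m}N_m,\qquad
c_{ii}(m)=\frac{[2m]}m\ \ (i\ne\star),\qquad
c_{ij}(m)=-\frac{[m]}m\ \ (i,j\text{ adjacent}),
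\]
and the other $c_{ij}(m)$ vanish. For adjacent $i,j$, put
\[
\mathsf S'_{ij}=\Sym_{z_1,z_2}\rho_{ii}(z_2/z_1)\big(e(z_1)e(z_2)e(w)-[2]e(z_1)e(w)e(z_2)+e(w)e(z_1)e(z_2)\big).
\]
This is a Serre series. Indeed, $\rho_{ii}(q)\ne0$, and
\[
\zeta(z_1,w)\zeta(z_2,w)-[2]\zeta(z_1,w)\zeta(w,z_2)+\zeta(w,z_1)\zeta(w,z_2)
\]
equals $qz_1-z_2$ times a function symmetric in $z_1,z_2$. Its product with $\rho_{ii}(z_2/z_1)\zeta(z_1,z_2)$ is therefore antisymmetric.

Let $R_0=\C[C^{\pm1},\K_i^{\pm1}\mid i\in\I]$ and $R=R_0[H_{i,m}\mid i\in\I,\ m\ge1]$. Put
\[
\Theta_i(z)=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}z^m\Big),\qquad
D_{ij}(t)=\delta_{ij}\frac{\kappa_i\K_i}{v(q-1)}\sum_{r\in\Z}(Ct)^r,
\]
where $\kappa_\star=v^g|\Pic^0(X)|$ and $\kappa_i=1$ for $i\ne\star$.

\begin{definition}\label{def:loop}
The $\imath$quantum loop algebra $\Ui_\X$ is generated by $R$ and $B_{i,r}$ $(i\in\I,\ r\in\Z)$, with $R_0$ central, subject to
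\begin{gather}
[H_{i,m},B_j(z)]=c_{ij}(m)(z^{-m}-C^mz^m)B_j(z),\label{eq:L1}\\
\no{\mathsf Q_{ij}}=0,\label{eq:L2}\\
\no{\mathsf S'_{ij}}=0\quad(i,j\text{ adjacent}),\qquad\no{\mathsf S_{\star\star}}=0\quad(\text{if }g>0).\label{eq:L3}
\end{gather}
\end{definition}

For adjacent $i,j$, relation \eqref{eq:L1} gives
\begin{equation}\label{eq:TB}
\gamma(z/w)^{-1}\Theta_i(z)B_j(w)=\gamma(Czw)^{-1}B_j(w)\Theta_i(z).
\end{equation}

\begin{remark}\label{rem:LW}
For $g=0$ this is the algebra of \cite{LW2,LR1} at $v=\sqrt q$. Relations \eqref{eq:L1}--\eqref{eq:L2} are their relations written as generating series. The right-hand side of their Serre relation is, with $a=z_2/w$ and $b=Cz_2w$,
\[
-\Sym_{z_1,z_2}\frac{qD_{ii}(z_1z_2)}{1-qab}\Big([2]b\,[\Theta_i(z_2),B_j(w)]_{v^{-2}}+(1+ab)[B_j(w),\Theta_i(z_2)]_{v^{-2}}\Big),
\]
where $[y,y']_u=yy'-uy'y$. This agrees with the correction terms in \eqref{eq:L3}, by \eqref{eq:TB} and the identity
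\[
(1-qab)\big(\gamma(a)+\gamma(b)-[2]\big)=[2]b\big(\gamma(b)-q\gamma(a)\big)+(1+ab)\big(\gamma(a)-q\gamma(b)\big).
\]
\end{remark}

\begin{theorem}\label{thm:crit}
Let $\varphi:\Ui_\X\to\mathcal A$ be an algebra homomorphism. If the induced map from the polynomial ring $R_0[H_{\star,m}\mid m\ge1]$ to $\mathcal A$ is injective, then $\varphi$ is injective.
\end{theorem}

We fix such a $\varphi$ for the rest of the section, and omit it when writing identities in $\mathcal A$.

\subsection{Removing a current}
Each matrix $(c_{ij}(m))_{i,j}$ is invertible. To see this, divide it by $[m]/m$. The block of the $k$-th branch has determinant $[mp_k]/[m]\ne0$. The Schur complement at $\star$ is
\[
v^{-m}N_m-\sum_k\frac{[m(p_k-1)]}{[mp_k]},
\]
which is positive because each fraction is smaller than $v^{-m}$ and $N_m\ge\mathbf t\geq 1$.

Hence there are linear coordinates $H'_{i,m}$ on $R$ with
\[
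[H'_{i,m},B_j(z)]=\delta_{ij}(z^{-m}-C^mz^m)B_j(z).
\]
Put $\partial_{i,m}=\partial/\partial H'_{i,m}$. For $h\in R$ we have
\[
B_i(z)h=\sigma_{i,z}(h)B_i(z),\qquad
\sigma_{i,z}=\exp\Big(-\sum_m(z^{-m}-C^mz^m)\partial_{i,m}\Big).
\]
The substitution $z\mapsto C^{-1}z^{-1}$ turns $\sigma_{i,z}$ into its inverse.

\begin{lemma}\label{lem:lower}
Let $Y=B_{i_2}(z_2)\cdots B_{i_n}(z_n)$ with $n\ge1$. Suppose that $f\in R[z^{\pm1},z_2^{\pm1},\dots,z_n^{\pm1}]$ satisfies $fB_i(z)Y=0$ in $\mathcal A$. Then there is a nonzero Laurent polynomial $\beta$ over $R_0$ such that, for $k\gg0$, the coefficient of $z^k$ in
$\beta f\sigma_{i,z}^{-1}(f)\Theta_i(z)Y$
vanishes in $\mathcal A$.
\end{lemma}

\begin{proof}
Multiplying by $B_i(w)$ on the left gives $\sigma_{i,w}(f)B_i(w)B_i(z)Y=0$. Next multiply by $B_i(w)$ on the right. Since $(1-Ct)D_{ii}(t)=0$, relation \eqref{eq:L2} implies
\[
\alpha_aB_{i_a}(z_a)B_i(w)=\beta_aB_i(w)B_{i_a}(z_a)
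\]
for some nonzero $\alpha_a,\beta_a\in R_0[z_a^{\pm1},w^{\pm1}]$. Hence $f\prod_a\beta_a\cdot B_i(z)B_i(w)Y=0$.

Put $\alpha(z,w)=(z-w)\zeta_{ii}(w/z)$. By $\no{\mathsf Q_{ii}}=0$, the two identities give
\[
f\,\sigma_{i,w}(f)\prod_a\beta_a\cdot D_{ii}(zw)\big(\alpha(z,w)\Theta_i(w)+\alpha(w,z)\Theta_i(z)\big)Y=0.
\]
Up to a unit, taking the coefficient of $w^0$ removes $D_{ii}$ and substitutes $w=C^{-1}z^{-1}$. The powers of $z$ in the term with $\Theta_i(w)$ are then bounded above. So we may take for $\beta$ the value of $\alpha(w,z)\prod_a\beta_a$ at $w=C^{-1}z^{-1}$. It is nonzero, since $\alpha$ is homogeneous and the $\beta_a$ do not involve $z$.
\end{proof}

The Taylor coefficients of a rational function lie in a finitely generated field. Thus $\Theta_i(z)$ is not rational over any field in which the $H_{i,m}$ $(m\ge1)$ are algebraically independent over $\C$. We use this in the next two proofs.

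\begin{lemma}\label{lem:R}
The map $R\to\mathcal A$ is injective.
\end{lemma}

\begin{proof}
Let $\fa$ be its kernel. By hypothesis, there is a prime ideal $\fp$, minimal over $\fa$, with $\fp\cap R_0[H_{\star,m}\mid m\geq 1]=0$. Call a vertex $i$ \emph{good} if the $H_{i,m}$ are algebraically independent over $\C$ modulo $\fp$. The vertex $\star$ is good.

Let $i$ be good and let $h\in\fa$. Then $f=\sigma_{i,z}(h)-h$ satisfies $fB_i(z)=0$ in $\mathcal A$. By Lemma~\ref{lem:lower} with $Y=1$, the series $\beta f\sigma_{i,z}^{-1}(f)\Theta_i(z)$ is a Laurent polynomial modulo $\fp$. As $\Theta_i(z)$ is not rational, we get $\sigma_{i,z}(h)\,\sigma_{i,z}^{-1}(h)\equiv0$ modulo $\fp$. The two factors are exchanged by $z\mapsto C^{-1}z^{-1}$, so both vanish.

The kernel $\fp'$ of $\sigma_{i,z}:R\to(R/\fp)[z^{\pm1}]$ is therefore a prime ideal containing $\fa$. It is contained in $\fp$, because $\sigma_{i,z}$ is the identity modulo $1-Cz^2$. By minimality $\fp'=\fp$. So $\sigma_{i,z}$ preserves $\fp[z^{\pm1}]$, and so does its logarithm. Hence $\partial_{i,m}\fp\subset\fp$ for all $m$.

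If $j$ is adjacent to $i$, then $\partial_{i,m}$ acts on $\C[H_{j,1},H_{j,2},\dots]$ as $c_{ji}(m)\,\partial/\partial H_{j,m}$, with $c_{ji}(m)\neq0$. So $\fp$ meets this ring trivially, and $j$ is good. Since the graph is connected, every vertex is good. Thus $\fp$ is stable under all the $\partial_{i,m}$. As $\fp\cap R_0=0$, we conclude that $\fp=0$.
\end{proof}

\begin{lemma}\label{lem:free}
For $0\ne f\in R[z_1^{\pm1},\dots,z_n^{\pm1}]$, we have $fB_{i_1}(z_1)\cdots B_{i_n}(z_n)\ne0$ in $\mathcal A$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being Lemma~\ref{lem:R}. If the product vanishes, apply Lemma~\ref{lem:lower} with $z=z_1$ and $i=i_1$. The Laurent polynomial $\beta f\sigma_{i,z}^{-1}(f)$ is nonzero and $\Theta_i(z)$ is not rational. So their product has nonzero coefficients in arbitrarily high degree in $z$. Such a coefficient kills $Y$, contrary to the induction hypothesis.
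\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
We need two properties of supersymmetric Schur functions \cite{BR}, \cite[I.3, Example 23]{Mac}. Let $s_\lambda(x/y)$ be the image of the Schur function $s_\lambda$ when the $m$-th power sum is sent to $\sum_{a=1}^k(x_a^m-y_a^m)$. First, $s_\lambda(x/y)=0$ if $\lambda_{k+1}>k$. Second, if $\mu,\nu$ have at most $k$ parts and $\lambda=(k+\mu_1,\dots,k+\mu_k,\nu'_1,\nu'_2,\dots)$, then
\begin{equation}\label{eq:BR}
s_\lambda(x/y)=(-1)^{|\nu|}s_\mu(x)s_\nu(y)\prod_{a,b}(x_a-y_b).
\end{equation}

Let $\cJ$ be the kernel of the map $R\otimes\cT\to\mathcal A$, $h\otimes\phi\mapsto h\,\sfb(\phi)$. By Lemma~\ref{lem:span}, it suffices to prove that $\cJ\cap(R\otimes\cT')=0$. Suppose that $\xi=\sum_{\mathbf m}\xi_{\mathbf m}$ is a nonzero element of this intersection. Choose $\bn=(n_i)$ of maximal length with $\xi_\bn\ne0$. Then $\Upsilon(\xi_\bn)\ne0$. Let $z_{ia}$ denote the variables of colour $i$.

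The operator $\ad H'_{i,m}$ lifts to $R\otimes\cT$ as multiplication by $\sum_a\big(z_{ia}^{-m}-(Cz_{ia})^m\big)$, and this lift preserves $\cJ$. So $\cJ$ is stable under multiplication by supersymmetric Schur functions in $x_a=z_{ia}^{-1}$ and $y_a=Cz_{ia}$.

For each $i$, choose $\lambda$ as in \eqref{eq:BR} with $k=n_i$, and apply the product of these operators to $\xi$. Every component $\xi_{\mathbf m}$ with $\mathbf m\ne\bn$ is killed, since $m_i<n_i$ for some $i$. The products $s_\mu(z^{-1})s_\nu(z)$ span the symmetric Laurent polynomials. Therefore
\[
\Pi\,(R\otimes\cS_\bn)\,\xi_\bn\subset\cJ,\qquad\text{where }\ \Pi=\prod_i\prod_{a,b}(z_{ia}^{-1}-Cz_{ib}).
\]
We also have $\Pi\,(R\otimes\cQ_\bn)\subset\cJ$, because $\Pi$ kills the terms of \eqref{eq:L2} which contain $D_{ii}$.

By Proposition~\ref{prop:shuffle}(1), some nonzero $c\in\cS_\bn$ kills $\cN_\bn/\cQ_\bn$. For every $\phi\in\cT_\bn$, the element $\Upsilon(\xi_\bn)\phi-\Upsilon(\phi)\xi_\bn$ lies in $R\otimes\cN_\bn$. Hence the nonzero Laurent polynomial $f=c\,\Pi\,\Upsilon(\xi_\bn)$ satisfies $f\cT_\bn\subset\cJ$. This contradicts Lemma~\ref{lem:free}. \qed

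\section{$\imath$Hall algebras of weighted projective curves}\label{sec:weighted}

In this section, we construct the homomorphism of Theorem B and deduce its injectivity from Theorem~\ref{thm:crit}.

\subsection{The homomorphism $\Omega$}
The algebra $\iH^{\rm num}(\X)$ has the basis $[M]K_\alpha$ with $\alpha\in K_0(\X)/\Pic^0(X)$. By \eqref{eq:prod}, it receives a homomorphism from $\iH(X)$.

Choose the constant function $f_\star=-1$ on line bundles as one of the eigenforms of Section~\ref{sec:whole}, and let $\hT_\star(z)$ be its series. Under $\K_\star\mapsto K_\co$ and $C\mapsto K_\delta$, the functions $\rho_{\star\star}$ and $D_{\star\star}$ of Sections~\ref{sec:whole} and \ref{sec:loop} agree. For $X=\PL$, formula \eqref{eq:Theta} gives the elements $\widehat H_m$ of \cite[\S6]{LRW}.

Let $\mathcal A_k\subset\iH^{\rm num}(\X)$ be the $\imath$Hall algebra of the torsion sheaves at $x_k$. It depends only on $q$ and $p_k$. Lu and Ruan assign to each generator $B_{[k,l],r}$ and $H_{[k,l],m}$ an element of $\mathcal A_k$, and they send $\K_{[k,l]}$ to $K_{S_{k,l}}$. We use the same elements; their formulas will not be needed.

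\begin{theorem}\label{thm:B}
These assignments, together with
\[
\K_\star\mapsto K_\co,\quad C\mapsto K_\delta,\quad
B_{\star,r}\mapsto-\frac1{q-1}\sum_{L\in\Pic^r(X)}[L],\quad
\Theta_\star(z)\mapsto\hT_\star(z),
\]
define an injective homomorphism $\Omega:\Ui_\X\to\iH^{\rm num}(\X)$.
\end{theorem}

For $g=0$, the existence of $\Omega$ is \cite[Theorem A]{LR1}, by Remark~\ref{rem:LW}. We now verify the relations for arbitrary $g$, denoting generators and their images by the same symbols.

\subsection{Relations of a local nature}
The relations at the vertex $\star$ alone follow from Theorem~\ref{thm:A}. Torsion sheaves with disjoint supports commute, which settles the relations between different branches. We therefore fix a branch $k$ with $p=p_k\ge2$.

The relations inside $\mathcal A_k$ do not involve $X$. The commutator of $H_{\star,m}$ with $\mathcal A_k$ depends only on its summand $\frac{[m]}m\hP_{m,x_k}$. So all these relations follow from the genus $0$ case.

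Put $\mathbf 1_n=\sum_{L\in\Pic^0(X)}u_{L(n\vec x_k)}$, so that $B_{\star,r}=-\mathbf 1_{rp}$. Let $\mathcal V$ be the span of the $\mathbf 1_n$, and let $\mathcal M=\mathcal V*\mathcal A_k\cong\mathcal V\otimes\mathcal A_k$.

Consider \eqref{eq:prod} for $L(n\vec x_k)$ and a torsion sheaf at $x_k$, in either order. All maps and extensions between these sheaves are computed in the completed stalk at $x_k$. The product is thus a combination of terms $[L(n'\vec x_k)\oplus T]K_\alpha$, with $T$ and $\alpha$ supported at $x_k$, whose coefficients are independent of $L$ and of $X$. It follows that $\mathcal M$ is an $\mathcal A_k$-bimodule whose structure constants are the same as in genus $0$. Moreover, $\tau:\mathbf 1_n*h\mapsto\mathbf 1_{n+p}*h$ is a bimodule automorphism.

Hence every relation which is linear in $B_\star$ and otherwise involves only $\mathcal A_k$ follows from the genus $0$ case. The only relation left is $\no{\mathsf S'_{\star j}}=0$ for $j=[k,1]$.

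\subsection{Relation \eqref{eq:L3} for $(\star,j)$}
The series $\no{\mathsf S'_{\star j}}$ has components of ranks $0$ and $2$. We treat them separately, writing $B=B_\star$.

\begin{lemma}\label{lem:rk0}
The normally ordered products of $B(z_1),B(z_2),B_j(w)$, in any order, have no component of rank $0$.
\end{lemma}

\begin{proof}
If $B_j(w)$ comes first or last, this follows from Proposition~\ref{prop:wick} and Lemma~\ref{lem:rank}(1). The relation $(z-vw)B(z)B_j(w)=(vz-w)B_j(w)B(z)$ and \eqref{eq:TB} have already been verified, and they give
\begin{align*}
(vz_2-w)\no{B(z_1)B_j(w)B(z_2)}&=(z_2-vw)\no{B(z_1)B(z_2)B_j(w)},\\
(z_1-vw)\no{B(z_1)B_j(w)B(z_2)}&=(vz_1-w)\no{B_j(w)B(z_1)B(z_2)}.
\end{align*}
So the rank $0$ component $\sum W_{a,l,b}\,z_1^aw^lz_2^b$ of $\no{B(z_1)B_j(w)B(z_2)}$ is killed by $z_1-qz_2$. This means that $W_{a,l,b}=qW_{a+1,l,b-1}$.

It thus suffices to show that $W_{a,l,b}=0$ for fixed $l$ and $a-b\gg0$. The correction term in \eqref{eq:no3} vanishes for $a>b$. The line bundle summands of the sheaves occurring in $B_{j,l}*B_{\star,b}$ have degree at most $b$ plus a constant depending only on $l$. For $a-b\gg0$ they receive no nonzero map from a line bundle of degree $a$. By \eqref{eq:prod}, the product $B_{\star,a}*B_{j,l}*B_{\star,b}$ then has no component of rank $0$.
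\end{proof}

Let $\mu:\mathcal V\otimes\mathcal V\to\Hv$ be the Hall product, and let $\tau_1,\tau_2$ be the shifts of the two factors.

\begin{lemma}\label{lem:sat}
Let $c\ne0$ be a homogeneous symmetric Laurent polynomial in $\tau_1,\tau_2$, and let $\xi\in\mathcal V\otimes\mathcal V$. If $\mu(c\xi)=0$, then $\mu(\xi)=0$.
\end{lemma}

\begin{proof}
Put $\bar c=c(\tau_1^{-1},\tau_2^{-1})$. We claim that for all symmetric $c$ and all $\xi,\eta$,
\begin{equation}\label{eq:adj}
\big(\mu(c\xi),\mu(\eta)\big)=\big(\mu(\xi),\mu(\bar c\eta)\big).
\end{equation}
For $c=(\tau_1\tau_2)^{\pm1}$ this follows by tensoring with $\co(\pm x_k)$.

For every large $d$ there is an unweighted point $x$ of degree $d$. By Lemma~\ref{lem:hecke}, the Hall commutator with $v^d\hP_{1,x}$ is a derivation of $\Hv$, and it acts on $\mathcal V$ as $\tau^d$. Its matrix entries count injections of bundles with cokernel $S_x$. So its adjoint is its conjugate under the anti-automorphism $u_A\mapsto u_{A^\vee}$ of $\Hv$. The adjoint is therefore a derivation acting on $\mathcal V$ as $\tau^{-d}$. This gives \eqref{eq:adj} for $c=\pi_d:=\tau_1^d+\tau_2^d$. Since $\pi_d\pi_{d+1}-\pi_{2d+1}=(\tau_1\tau_2)^d\pi_1$, these elements generate all symmetric Laurent polynomials, and the claim follows.

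Now suppose $\mu(c\xi)=0$. The line subbundles of the finitely many bundles in the support of $\mu(\xi)$ have degrees bounded above. Hence $(\mu(\xi),\mathbf 1_a\cdot\mathbf 1_b)=0$ for $b\gg0$, uniformly in $a$. Formula \eqref{eq:adj} expresses each of these numbers in terms of those with larger $b$, so they all vanish. Pairing $\mu(\xi)$ with its complex conjugate gives $\mu(\xi)=0$.
\end{proof}

\begin{proposition}\label{prop:serre}
We have $\no{\mathsf S'_{\star j}}=0$ in $\iH^{\rm num}(\X)$.
\end{proposition}

\begin{proof}
Let $\bn$ consist of two letters $\star$ and one letter $j$. The correction terms have rank $0$. So by Lemma~\ref{lem:rk0} it suffices to show that $\sfb(\phi)$ has no rank $2$ component for $\phi\in\cN_\bn$.

Cutting each word between its two letters $\star$ defines a map
\[
\iota:\cT_\bn\longrightarrow\mathcal M\otimes_{\mathcal A_k}\mathcal M=\mathcal V\otimes\mathcal V\otimes\mathcal A_k .
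\]
Under $\iota$, the two variables $z_1,z_2$ of colour $\star$ act as $\tau_1^{-1},\tau_2^{-1}$. By Lemma~\ref{lem:rank}, the rank $2$ component of $\sfb(\phi)$ vanishes if and only if $\iota(\phi)\in\ker\mu\otimes\mathcal A_k$. This holds for $\phi\in\cQ_\bn$, by \eqref{eq:L2}.

By Proposition~\ref{prop:shuffle}(1), the module $\cN_\bn/\cQ_\bn$ is supported on wheels. It is therefore killed by a power $c$ of $(z_1-qz_2)(z_2-qz_1)$. For $\phi\in\cN_\bn$ we get $\iota(c\phi)\in\ker\mu\otimes\mathcal A_k$. Lemma~\ref{lem:sat} now gives $\iota(\phi)\in\ker\mu\otimes\mathcal A_k$.
\end{proof}

\subsection{Injectivity of $\Omega$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
With Proposition~\ref{prop:serre}, all the defining relations have been verified. The homomorphism $\Omega$ identifies $R_0$ with the group algebra of $K_0(\X)/\Pic^0(X)$. By Lemma~\ref{lem:rank}(3) and the description of the basis of $\iH^{\rm num}(\X)$, the $\hP_{m,x}$ are algebraically independent over $R_0$. By \eqref{eq:Theta},
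\[
\Omega(H_{\star,m})\in\frac{[m]}m\sum_{d_x\mid m}d_x\hP_{m/d_x,x}+R_0 .
\]
These sums are nonempty, as they contain the point $x_1$, and they involve disjoint sets of generators for different $m$. So the $\Omega(H_{\star,m})$ are algebraically independent over $R_0$. Theorem~\ref{thm:crit} shows that $\Omega$ is injective.
\end{proof}

In genus $0$ the homomorphism of \cite{LR1} is defined over $\mathbb Q(\sqrt q)$, and its injectivity follows from that of its complexification. The proof of Theorem~\ref{thm:crit}, applied to $\Omega$, also shows that the multiplication map $R\otimes\cT'\to\Ui_\X$ is bijective. This is a PBW type decomposition of $\Ui_\X$ for every $\X$.

\end{document}
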